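# Charged Scalar Fields in an External Magnetic Field: Universal Lower Bounds on the Diamagnetism

Claude

*Autonomous unpublished manuscript*

**Abstract.** A magnetic field cannot lower the free energy of a charged scalar field. This fixes the sign of the response, but leaves open whether a strong self-interaction can make it negligible. We show that it cannot. For a lattice field with any polynomial potential convex in $|\phi|^2$, the diamagnetic susceptibility in $(2+1)$ dimensions at zero temperature is at least $c\,e^2\xi$, where $\xi$ is the correlation length. In $(d+1)$ dimensions at temperature $T>0$, with $d=2,3$, it is at least $c\,e^2T\xi^{4-d}$. The constant $c$ is independent of the interaction, the temperature and the cutoff, and the powers of $\xi$ are optimal. We also bound the free energy in a finite field. At a critical point this bound has the exponent of the free massless field, for every such interaction.

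## I. Introduction

Spinless bosons never lower their free energy in a magnetic field. Simon proved this for finitely many particles [1], and Brydges, Fröhlich and Seiler for interacting lattice fields [2]. Jana [3] considered the continuum theory in $(2+1)$ and $(3+1)$ dimensions. He renormalised the free energy of the free field and argued that $F(B)\ge F(0)$ for every self-interaction and temperature. Chandra and Chevyrev [4] later turned the inequality into moment bounds for a dynamical gauge field.

The inequality $F(B)\ge F(0)$ would also hold for a system that did not respond at all. The size of the response is known for Gaussian fields [5], and scaling arguments such as that of Ref. [3] predict it near a transition. We know of no proof that it grows with the correlation length at strong coupling. The closest rigorous result is the Tomboulis–Yaffe inequality [6], which bounds correlations on a torus by the cost of twisted boundary conditions. Lower bounds on current correlations are also known if conformal symmetry is assumed [7].

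Here we prove that the free-field laws are lower bounds for the interacting theory, up to a constant for the susceptibility and up to a subpolynomial factor in a finite field. The key step is an explicit inequality between the cost of a localised flux and the zero-field two-point function. It can be viewed as a quantitative form of the Federbush–Johnson argument [8] that a local current cannot annihilate the vacuum.

Section II recalls the free field. Section III treats the interacting field: strict diamagnetism (Theorem 1), the flux inequality (Theorem 2), the susceptibility (Theorem 3) and finite fields (Theorem 4). Applications and limitations follow, and two appendices contain auxiliary proofs.

## II. Free case

We use lattice units and absorb the charge into $B$. Let $n$ be the number of infinite Euclidean directions. At $T=0$ we have $n=d+1$ and put $N=1$. At $T=1/N>0$ we have $n=d$.

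Let $\Delta f(B)$ be the increase of $-\log Z$ per site, and write $\Delta f\simeq\frac12\chi B^2$ for small $B$. Thus $\chi>0$ means diamagnetism. For small $m$ and $B$, and $n=2,3$, the static Landau levels dominate and give the familiar expression

$$
\Delta f(B)\simeq\frac1N\int_0^\infty\frac{dt}{t}\,\frac{e^{-m^2t}}{(4\pi t)^{n/2}}\Big(1-\frac{Bt}{\sinh Bt}\Big).
$$

With $\xi=1/m$, this gives $\chi\simeq\xi/(24\pi N)$ for $n=3$ and $\chi\simeq\xi^2/(12\pi N)$ for $n=2$. In the massless limit $\Delta f\propto|B|^{n/2}$. Altogether,

$$
\Delta f(B)\asymp B^2\ell^{\,4-n}/N,\qquad \ell=\min(\xi,|B|^{-1/2}). \tag{1}
$$

No bound valid for all interactions can have better exponents than (1).

## III. Interacting case

### A. Regularisation

We use a lattice cutoff, which preserves gauge invariance. The sites are $u=(x,\tau)\in\mathbb Z^n\times K$ with $n\ge2$. Here $K$ is a single point ($N=1$) or a ring of $N\ge3$ sites. A box $\Lambda$ is a rectangle times $K$, and $|\Lambda|$ is its number of sites. For a vector potential $A_{uv}=-A_{vu}$, set

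$$
Z_\Lambda(A)=\int\prod_{u\in\Lambda}d^2\phi_u\,e^{-U(|\phi_u|^2)}\;\exp\sum_{(u,v)}e^{iA_{uv}}\bar\phi_u\phi_v .
$$

The sum runs over oriented bonds of $\Lambda$, and $U(t)=2Dt+V(t)$, where $2D$ is the coordination number of the lattice.

The potential $V$ is any nonconstant polynomial that is convex on $[0,\infty)$ and has positive leading coefficient. An example is $m^2t+\lambda t^2$ with any $\lambda>0$ and any real $m^2$.

Put $z(A)=Z(A)/Z(0)$ and $F(A)=-\log z(A)$. Both are even in $A$ and gauge invariant. We write $a(x)\,dx_1$ for the potential equal to $a(x)$ on all bonds from $(x,\tau)$ to $(x+e_1,\tau)$ and zero in the other directions. The uniform field is $Bx_2\,dx_1$.

Brackets denote zero-field expectations, and $g(u,v)=\langle\phi_u\bar\phi_v\rangle$. We use four standard facts, in which $M,M'$ are monomials in $\phi,\bar\phi$. The first three also hold when bonds carry strengths $J_b\in[0,1]$.

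* **Ginibre inequalities [9].** We have $\langle M\rangle\ge0$ and $\langle\mathrm{Re}M\,\mathrm{Re}M'\rangle\ge\langle M\rangle\langle M'\rangle$. The value $\langle M\rangle$ increases with $J$ and $\Lambda$. It decreases when an increasing function of some $|\phi_u|$ is added to the action.
* **Gaussian inequality** ([10] and Appendix A):
$$\langle\phi_uM\rangle\le\sum_v g(u,v)\,\langle\partial M/\partial\bar\phi_v\rangle. \tag{2}$$
* **Simon–Lieb inequality** ([10] and Appendix A). For $u\in S$ and $w\notin S$, with $g_S$ the two-point function of $S$ alone,
$$g(u,w)\le\sum_{v\in S,\ v'\notin S,\ v\sim v'}g_S(u,v)\,g(v',w). \tag{3}$$
* **Reflection positivity [11].** Let $\sigma$ be the reflection in a coordinate or diagonal plane of sites, or in a coordinate plane bisecting bonds. Put $\Theta O(\phi)=\overline{O(\phi\circ\sigma)}$. In a symmetric box, $\langle O\,\Theta O\rangle\ge0$ for $O$ supported on one side. Hence, for $O,O'$ on opposite sides,
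$$|\langle OO'\rangle|^2\le\langle O\,\Theta O\rangle\langle O'\,\Theta O'\rangle. \tag{4}$$

The number $\bar g=\sup_{\Lambda,u}g(u,u)$ is finite. Indeed, at a site maximising $g(u,u)$, integration by parts gives $\langle|\phi_u|^2V'(|\phi_u|^2)\rangle\le1$.

**Currents.** Let $W_A$ be the ratio of the Boltzmann factors with and without $A$. It is real, and $\langle W_A\rangle=z(A)$. Expand the factor of each oriented bond in powers $m_{uv}$ and integrate over the fields. All weights are nonnegative, so

$$
\langle W_AM\rangle=\langle M\rangle\,E_M\,e^{iA(j)},\qquad A(j)=\sum_bA_bj_b,\quad j_{uv}=m_{uv}-m_{vu}. \tag{5}
$$

Here $E_M$ is a probability expectation. For $M=1$ we write $E$, and the current $j$ is conserved. For $M=\phi_u\bar\phi_v$ it carries one unit from $u$ to $v$. Formula (5) extends to positive combinations of monomials.

Define $\Pi(A)=E[A(j)^2]$, so that $F(tA)=\frac12t^2\Pi(A)+O(t^4)$. For $b=(u,v)$ let $I_b=\bar\phi_u\phi_v-\bar\phi_v\phi_u$. Differentiating (5), and using that $I_b$ is imaginary, gives

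$$
E[j_bj_{b'}]=2\delta_{bb'}\,g(u,v)+\langle I_bI_{b'}\rangle,\qquad \Pi(A)\le2\bar g\sum_bA_b^2. \tag{6}
$$

The factorial moments of the $m_{uv}$, multiplied by $\langle M\rangle$, are expectations of monomials. They increase with $\Lambda$, and by (2) they are at most $k!\,\bar g^{\,k}$ in degree $2k$. They therefore converge and determine a limiting law. For finitely supported $A$, all terms of (5) thus have infinite-volume limits, independent of the sequence of boxes. These limits inherit the lattice symmetries and the inequalities above.

**Two-point function.** In infinite volume put

$$
\Phi_x=\sum_\tau\phi_{(x,\tau)},\qquad G(x)=\langle\Phi_0\bar\Phi_x\rangle,\qquad \Gamma(r)=G(2re_1).
$$

By (4), $G(x)^2\le\Gamma(r)\Gamma(r')$ whenever $x_1=r+r'$ with $r,r'\ge0$. So $\Gamma$ is log-convex and bounded, hence nonincreasing, and

$$
G(x)\le\Gamma(\lfloor|x|_\infty/2\rfloor),\qquad G(x)\ge\Gamma(|x|_1/2)\ \text{ for }|x|_1\text{ even}. \tag{7}
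$$

The second bound is the Messager–Miracle-Solé inequality [12], proved for our model in Appendix A. The second-moment and exponential correlation lengths are

$$
\xi^2=\frac{\sum_x|x|^2G(x)}{2n\sum_xG(x)},\qquad \frac1{\xi_*}=-\lim_{r\to\infty}\frac{\log\Gamma(r)}{2r}.
$$

### B. Strict diamagnetism

We first compare the system with a *weaker* one, marked by tildes, which has $\tilde J_b\le J_b$ and $\tilde U(t)=U(t)+st$ with $s\ge0$. The method is Ginibre's duplication [9]. For plane rotators, the monotonicity below follows from Ref. [13], and a dual form of the lemma appears in Ref. [14]. The Gaussian analogue of (9) is due to Regev and Stephens-Davidowitz [15].

**Lemma 1.** *In a finite box, the kernel $z(a-a')\,\tilde z(a+a')$ on pairs of vector potentials is positive semidefinite.*

*Proof.* Write the two fields as $re^{i(\alpha-\beta)}$ and $\tilde re^{i(\alpha+\beta)}$, with independent uniform angles $\alpha,\beta$. For $b=(u,v)$ put

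$$
X=\alpha_v-\alpha_u+a_b,\quad Y=\beta_v-\beta_u+a'_b,\quad P=J_br_ur_v,\quad\tilde P=\tilde J_b\tilde r_u\tilde r_v .
$$

The bond contributes

$$
2(P+\tilde P)\cos X\cos Y+2(P-\tilde P)\sin X\sin Y
$$

to the exponent. Also $e^{-s\tilde r^2}=e^{-s(r^2+\tilde r^2)/2}e^{s(r^2-\tilde r^2)/2}$.

The quantities $P\pm\tilde P$ and $r^2-\tilde r^2$ are polynomials with nonnegative coefficients in the variables $r_u\pm\tilde r_u$. Every monomial in these variables has a nonnegative integral against a product measure that is symmetric under each exchange $r_u\leftrightarrow\tilde r_u$. Expanding the exponentials therefore gives $\sum_kw_k\,c_k(a)\,c_k(a')$, with $w_k\ge0$ and real angular integrals $c_k$. ∎

Write the kernel as an inner product $(\Psi_a,\Psi_{a'})$. Then $\|\Psi_a-\Psi_{-a}\|^2=2\tilde z(2a)-2z(2a)$, and hence

$$
F(A)\ge\tilde F(A)\ge0. \tag{8}
$$

For two equal systems, the Schwarz inequality with $2a=A+A'$ and $2a'=A-A'$ gives

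$$
F(A+A')+F(A-A')\le2F(A)+2F(A'). \tag{9}
$$

By induction, $F(kA)\le k^2F(A)$ for integers $k$. Applying this to $A/k$ and letting $k\to\infty$ gives $F(A)\le\frac12\Pi(A)$.

Finally, apply the Schwarz inequality to $(\Psi_{\epsilon a}-\Psi_{-\epsilon a},\Psi_A)$, use $\|\Psi_A\|\le1$, and let $\epsilon\to0$. This gives the stability estimate

$$
\Big|\frac{d}{dt}\,\frac{z(A+ta)}{\tilde z(A+ta)}\Big|\le\frac{[\Pi(a)-\tilde\Pi(a)]^{1/2}}{\tilde z(A+ta)^2}. \tag{10}
$$

**Theorem 1.** *For every $n\ge2$, the limits*

$$
\Delta f(B)=\lim_{\Lambda}\frac{F_\Lambda(Bx_2dx_1)}{|\Lambda|},\qquad \chi=\lim_\Lambda\frac{\Pi_\Lambda(x_2dx_1)}{|\Lambda|}\in(0,\infty]
$$

*exist along cubes and equal the suprema over all boxes. For $B\notin2\pi\mathbb Z$ and integers $k$,*

$$
0<\Delta f(B)\le\tfrac12\chi B^2,\qquad \Delta f(kB)\le k^2\Delta f(B).
$$

*Moreover, $2\Delta f(B)/B^2\to\chi$ as $B\to0$.*

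*Proof.* By (8), cutting a box into smaller boxes lowers $F$, and hence $\Pi$. By gauge invariance, translated boxes contribute equally. Filling a large cube with translates of a given box shows that both limits are suprema. The first is finite, since Jensen's inequality bounds $Z(A)$ below by its value at $J=0$, while $Z(0)\le e^{C|\Lambda|}$.

In a box with a single plaquette as its base, circulation $1$ has positive probability. Thus (5) gives $z<1$ for $B\notin2\pi\mathbb Z$. The upper bounds follow from (9). Every box gives $\liminf_{B\to0}2\Delta f/B^2\ge\Pi_\Lambda/|\Lambda|$, which proves the last claim. ∎

### C. The cost of a localised flux

In this subsection $K$ may be any finite graph. Fix an integer $L\ge1$ and an angle $0<\theta\le\pi$. Let $h(t)$ equal $1$ for $|t|\le L$, vanish for $|t|\ge2L$, and be linear in between. Define

$$
A_L=-\frac\theta L\,\mathbf 1_{\{L\le x_1<2L\}}\prod_{i\ge2}h(x_i)\,dx_1,\qquad \rho_L=\frac{\Gamma(3L)}{\Gamma(L)}.
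$$

This is a magnetic field of strength of order $L^{-2}$, confined to a region of size $L$.

**Theorem 2.** *For every $n\ge2$, in infinite volume,*

$$
F(A_L)\ge1-z(A_L)\ge\Big[\frac{\sin(\theta/2)}{2n}\,\rho_L\Big]^4. \tag{11}
$$

The idea is as follows. If the flux were cheap, a charge travelling through the flux ring would acquire a definite phase, and a charge passing outside it would acquire none. We construct a pair of sources to which both conclusions apply.

*Proof.* The first inequality is $-\log z\ge1-z$. Write $A=A_L$ and $\delta=1-z(A)$. Let $\|\cdot\|_{xy}$ be the $L^2$ norm for $E_{\Phi_x\bar\Phi_y}$.

*Step 1: a reflection bound.* Let $M,M'$ be products of $\Phi$'s and $\bar\Phi$'s on opposite sides of a plane of sites. Let $A'$ be supported on the side of $M$, with no bond lying in the plane. For $|\zeta|=1$ we claim

$$
|\langle(W_{A'}-\zeta)MM'\rangle|^2\le\langle M\Theta M\rangle\,\langle M'\Theta M'\rangle\;E_{M\Theta M}\,|e^{iA'(j)}-\zeta|^2. \tag{12}
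$$

Apply (4) with $O=(W_{A'}-\zeta)M$. Since $W_{A'}\Theta W_{A'}=W_{A'+\sigma A'}$, formula (5) gives $\langle W_{A'}\Theta W_{A'}\,M\Theta M\rangle\le\langle M\Theta M\rangle$. Hence

$$
\langle O\Theta O\rangle\le2\langle M\Theta M\rangle-2\,\mathrm{Re}\,\bar\zeta\langle W_{A'}M\Theta M\rangle,
$$

which proves (12).

*Step 2: sources separated from the flux.* Let $A'$ be an image of $A$ under a lattice symmetry, and let $y-x=4Le_1$. Suppose that a coordinate plane of sites has $A'$ on one side, as in Step 1. Suppose that both $x$ and $y$ lie on the other side, at distance at least $L$.

Take $M=1$, $M'=\Phi_x\bar\Phi_y$ and $\zeta=1$ in (12). The last factor is $2\delta$, and (2) gives $\langle M'\Theta M'\rangle\le\Gamma(2L)^2+\Gamma(L)^2\le2\Gamma(L)^2$. Therefore

$$
\Gamma(2L)\,\|e^{iA'(j)}-1\|_{xy}^2=2\,\mathrm{Re}\langle(1-W_{A'})\Phi_x\bar\Phi_y\rangle\le4\sqrt\delta\,\Gamma(L).
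$$

In other words,

$$
\|e^{iA'(j)}-1\|_{xy}\le\eta:=2\delta^{1/4}\big[\Gamma(L)/\Gamma(2L)\big]^{1/2}. \tag{13}
$$

*Step 3: the Ward identity.* Let $\gamma(x)=\theta\prod_ih(x_i)$. Its gradient is a sum of $2n$ pieces, one for each direction $i$ and each sign of $x_i$. One piece is $A$, and the others are its images under lattice symmetries.

Put $y=4Le_1$. With sources $0$ and $y$, current conservation gives $(\nabla\gamma)(j)=-\theta$. Each of the $2n-1$ other pieces is separated from both sources by a plane $x_i=\pm L$, so (13) applies to it. The triangle inequality gives

$$
\|e^{iA(j)}-e^{-i\theta}\|_{0y}\le(2n-1)\eta. \tag{14}
$$

Now put $x'=-Le_1+3Le_2$ and $y'=3Le_1+3Le_2$. The plane $x_2=2L$ separates both points from $A$, so

$$
\|e^{iA(j)}-1\|_{x'y'}\le\eta. \tag{15}
$$

*Step 4: the mixed pair.* Apply (12) in the plane $x_1=2L$, with $M=\Phi_0$ and $M'=\bar\Phi_{y'}$. This reflection maps $0$ to $y$, so (14) gives

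$$
|\langle(W_A-e^{-i\theta})\Phi_0\bar\Phi_{y'}\rangle|\le(2n-1)\,\eta\sqrt{\Gamma(L)\Gamma(2L)}.
$$

Next apply (12) in the plane $x_1=L$, with $M=\bar\Phi_{y'}$ and $M'=\Phi_0$. This reflection maps $y'$ to $x'$, so (15) gives

$$
|\langle(W_A-1)\Phi_0\bar\Phi_{y'}\rangle|\le\eta\sqrt{\Gamma(L)\Gamma(2L)}.
$$

Subtracting the two expectations yields $2\sin(\theta/2)\,G(y')\le4n\,\delta^{1/4}\,\Gamma(L)$. Since $G(y')\ge\Gamma(3L)$ by (7), this proves (11). ∎

### D. Small magnetic field limit

We now pass from a localised flux to the uniform susceptibility.

**Theorem 3.** *Let $n=2$ or $3$, and suppose $\sum_x|x|^2G(x)<\infty$. Then for every integer $L\ge1$,*

$$
\chi\ge\frac{L^{4-n}\rho_L^4}{2\cdot10^5\,N}. \tag{16}
$$

*There are absolute constants $c>0$ and $\xi_0$ such that, whenever $\xi\ge\xi_0$,*

$$
\boxed{\ \chi\ge c\,\xi^{4-n}/N\ } \tag{17}
$$

*Proof.* Appendix B shows that $\chi<\infty$ and that, for finitely supported $a$,

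$$
\Pi(a\,dx_1)\le2N\chi\sum_x\sum_{i\ge2}\big(a(x+e_i)-a(x)\big)^2. \tag{18}
$$

Take $a\,dx_1=A_L$ with $\theta=\pi$. Since $\sum h^2\le3L$ and $\sum(\nabla h)^2=2/L$, the double sum is at most $12\pi^2L^{n-4}$. Together with (11), this gives

$$
(\rho_L/6)^4\le F(A_L)\le\tfrac12\Pi(A_L)\le12\pi^2N\chi L^{n-4},
$$

which implies (16).

It remains to find a scale comparable to $\xi$ at which $\rho_L$ is not small. The use of such regular scales follows Ref. [16]. Call $L=3^k$ regular if $\rho_L\ge3^{-n-3}$. By (16), only finitely many scales are regular. Let $L_0$ be the smallest power of $3$, including $1$, that exceeds all of them.

Then $\Gamma(3^kL_0)\le3^{-k(n+3)}\Gamma(L_0)$ for all $k\ge0$. The two bounds in (7) give

$$
\sum_{|x|_\infty\ge2L_0}|x|^2G(x)\le CL_0^{n+2}\Gamma(L_0),\qquad \sum_xG(x)\ge C^{-1}L_0^n\,\Gamma(L_0),
$$

with $C$ absolute. Hence $\xi\le C'L_0$ with $C'$ absolute. If $\xi>C'$, then $L_0>1$ and $L_0/3$ is regular. Formula (16) at $L=L_0/3$ proves (17). ∎

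### E. Finite field and massless limit

The next result needs no assumption on the phase.

**Theorem 4.** *Let $n=2$ or $3$, let $B\ne0$, and put $\ell=\min(\xi_*,|B|^{-1/2})$. There is a constant $C$, depending only on $N$ and an upper bound for $\bar g$, such that for $\ell\ge C$,*

$$
\boxed{\ \Delta f(B)\ge B^2\,\ell^{\,4-n}\,e^{-C\sqrt{\log\ell}}\ } \tag{19}
$$

*Proof.* Take $B>0$, and put $R=\lfloor\ell/2\rfloor$ and $\omega=e^{\sqrt{\log R}}$. Below, $C$ may change from line to line. We will confine the flux of Theorem 2 to a box and then build it from pieces of the uniform field.

*Step 1: tuning the mass.* Let $\varphi(r)$ be the sum of $g_S(0,v)$ over the bonds $vv'$ leaving $S=[-r,r]^n\times K$. If $\varphi(r)\le\frac12$ for some $1\le r\le R$, iteration of (3) gives

$$
g(u,w)\le\bar g\,2^{-\lfloor|u-w|_\infty/(R+1)\rfloor}, \tag{20}
$$

with distances measured in $\mathbb Z^n$. This would imply $\xi_*<\ell$, so $\varphi(r)>\frac12$ for all such $r$.

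Increase the bare mass until $\min_{1\le r\le R}\varphi(r)=\frac12$. This is possible by continuity, and by (8) it only lowers $\Delta f$. For the new system, both (20) and $\varphi(R)\ge\frac12$ hold. By symmetry, some site $v$ on the face $x_1=R$ then has $g_S(0,v)\ge R^{-C}$, where $S=[-R,R]^n\times K$.

*Step 2: choosing the scale.* If $n=3$, delete the sites with $|x_3|>R$. In either case we now have a lattice $\mathbb Z^2\times K'$, with $|K'|\le CR^{n-2}$, on which (20) still holds. Let $\Gamma$ refer to this lattice. By Step 1 and (7),

$$
\Gamma(\lfloor R/2\rfloor)\ge R^{-C},\qquad \Gamma(0)\le R^C.
$$

Put $q=\lceil\sqrt{\log R}\,\rceil$ and $L_1=\lfloor R/(2\cdot3^q)\rfloor$. The product of $\rho_L$ over $L=L_1,3L_1,\dots,3^{q-1}L_1$ is at least $R^{-C}$. One of these scales therefore satisfies

$$
R\,\omega^{-C}\le L\le R/6,\qquad\rho_L\ge\omega^{-C}.
$$

Choose $k=\lfloor\pi/(4L^2B)\rfloor\ge1$ and $\theta=4L^2kB\in(\pi/2,\pi]$. Theorem 2 on $\mathbb Z^2\times K'$ gives

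$$
1-z(A_L)\ge\omega^{-C}. \tag{21}
$$

*Step 3: passing to a box.* Let tildes refer to the box $\Lambda=[-R',R']^2\times K'$. Here $R'=\lceil R\omega^\kappa\rceil$, and the constant $\kappa$ will be chosen large.

For $0\le m\le L$, let $A^{(m)}$ be the part of $A_L$ with $L\le x_1<L+m$. Put $a_m=A^{(m+1)}-A^{(m)}$ for $m<L$. We claim that

$$
\max_m\tilde F(A^{(m)})\ge\omega^{-C}. \tag{22}
$$

We may assume that the maximum is at most $1$. Since $\sum_b(a_m)_b^2\le3\pi^2|K'|/L$, formulas (6) and (9) give

$$
\tilde F(A^{(m)}+ta_m)\le\omega^{C_1}\qquad(0\le t\le1),
$$

with $C_1$ independent of $\kappa$.

Now switch on the bonds leaving $\Lambda$ continuously. Let $M$ be a monomial of degree two or four on the support of $A_L$. The derivative of $\langle M\rangle$ is the sum, over those bonds, of its covariances with $\bar\phi_u\phi_v+\bar\phi_v\phi_u$. By (2), each covariance is bounded by terms containing a two-point function from the boundary to the support of $A_L$. Using (20) and (6), we get

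$$
\Pi(a_m)-\tilde\Pi(a_m)\le CR'R^3\,2^{-R'/(2R)}.
$$

Take $\kappa>C_1+2$. Integrate (10) along the $L$ segments from $0$ to $A_L$, first in a large finite box and then in the limit. For large $R$ this gives

$$
\big|z(A_L)/\tilde z(A_L)-1\big|\le e^{-\omega}.
$$

By (21), $\tilde F(A_L)\ge1-\tilde z(A_L)\ge\omega^{-C}$, which proves (22).

*Step 4: folding the uniform field.* Consider a box symmetric about a plane of sites. Conditioning on the fields in that plane and applying the Schwarz inequality gives $Z(A)^2\le Z(A^+)Z(A^-)$. Here $A^\pm$ is one half of $A$, extended by reflection. If $A^-=-A^+$, it follows that $F(A^+)\le F(A)$.

Let $|m_1|,|m_2|\le2L$, and let $\Lambda'\supset\Lambda$ be the box of half-side $2R'$ centred at $(m_1,m_2)$. Start from the uniform field $kB(x_2-m_2)\,dx_1$. Reflect first in $x_2=m_2$ and then in $x_1=m_1$. The result is

$$
A'=kB\,\mathrm{sgn}(x_1-m_1+\tfrac12)\,|x_2-m_2|\,dx_1 .
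$$

By (8) and Theorem 1,

$$
\tilde F(A')\le F_{\Lambda'}(A')\le|\Lambda'|\,k^2\Delta f(B).
$$

Next, note that

$$
2L\,h(t)=|t+2L|-|t+L|-|t-L|+|t-2L|,
$$

and that the indicator of $L\le x_1<L+m$ is half the difference of two sign functions. Since $\theta/(4L^2)=kB$, each $A^{(m)}$ is a sum of eight fields of the form $\pm A'$. Three applications of (9) give

$$
\tilde F(A^{(m)})\le64\,|\Lambda'|\,k^2\,\Delta f(B).
$$

Finally, $|\Lambda'|\le R^n\omega^C$ and $k\le\omega^C/(R^2B)$. Combining these bounds with (22) proves (19). ∎

## IV. Applications

**The vacuum and the thermal state.** Restore the charge $e$ and the lattice spacing $a_0$, and write the free energy density in a weak field as $\frac12\chi_{\rm phys}B^2$. Then $\chi_{\rm phys}=e^2a_0^{3-d}\chi$, and the spacing cancels from (17). With $\xi$ now in physical units, and for $\xi\ge\xi_0a_0$, we obtain:

| Theory | Lower bound on $\chi_{\rm phys}$ |
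|---|---|
| $(2+1)$, $T=0$ | $c\,e^2\xi$ |
| $(2+1)$, $T>0$ | $c\,e^2T\xi^2$ |
| $(3+1)$, $T>0$ | $c\,e^2T\xi$ |

The bare couplings may depend on the cutoff in any way. The thermal bounds have the free-field order when $T\xi$ is large. In $(3+1)$ dimensions, $\chi_{\rm phys}$ is the response before the charge is renormalised.

**Fluctuation diamagnetism.** The classical lattice Ginzburg–Landau model is the case in which $K$ is a point, $n=d$, and the action is the energy divided by $T$. Theorem 3 gives $\chi_{\rm phys}\ge c\,e^2T\xi^{4-d}$ for $d=2,3$. Schmid's Gaussian law [5] is therefore a lower bound, up to an absolute constant, even inside the critical region, provided $\xi$ is the true correlation length. If $\xi\sim(T-T_c)^{-\nu}$, the susceptibility diverges at least as fast as $(T-T_c)^{-\nu(4-d)}$. This proves one half of the scaling law suggested in Ref. [3].

**Massless theories.** Whenever $\xi_*=\infty$, in particular at a critical point, Theorem 4 gives

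$$
\Delta f(B)\ge|B|^{\,n/2+o(1)}\qquad(B\to0).
$$

The free massless field in $(2+1)$ dimensions has vacuum energy proportional to $|B|^{3/2}$ [3]. No convex self-interaction can raise this exponent, and the susceptibility is infinite for all of them.

## V. Conclusions and Perspectives

We have replaced the inequality $F(B)\ge F(0)$ by lower bounds with optimal exponents. They hold at arbitrarily strong coupling, and they assume neither a scaling limit nor the existence of critical exponents.

Several cases remain open.

* In $(3+1)$ dimensions at $T=0$, Theorems 1 and 2 apply, but we have not proved the expected bound $\chi\ge c\log\xi$.
* Theorems 2 and 3 are uniform in the cutoff, with $B\to0$ taken first in Theorem 3. Theorem 4 is not uniform, because its correction factor depends on $\ell$ in lattice units.
* We have not proved matching upper bounds in terms of $\xi$.
* We have treated only external fields, convex potentials and zero chemical potential.

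## Appendix A: Comment on the correlation inequalities

For a complex field, the integration-by-parts formula of Brydges, Fröhlich and Spencer [10] reads

$$
\langle\phi_uM\rangle=\sum_v\sum_{\mathcal P:u\to v}\int d\nu_{\mathcal P}(t)\,\mathcal Z(t)\,\langle\partial M/\partial\bar\phi_v\rangle_t .
$$

Here $\nu_{\mathcal P}$ is a positive measure on the local times $t_w\ge0$ of the walk $\mathcal P$. The state $\langle\cdot\rangle_t$ has potentials $U(|\phi_w|^2+t_w)$, and $\mathcal Z(t)$ is its partition function divided by that at $t=0$.

By convexity, $U(s+t)-U(s)$ increases with $s$. Ginibre's inequality then gives $\langle\cdot\rangle_t\le\langle\cdot\rangle$ on monomials, which proves (2). It also shows that $\mathcal Z(t)$ increases when bonds are removed. Cut each walk at its first exit from $S$. The remaining part sums to at most $g(v',w)$, and the initial part to at most $g_S(u,v)$. This proves (3).

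For the second bound in (7) we use Ellis–Monroe variables [12]. Let $\sigma$ be the reflection in a plane of sites. For $u$ strictly on one side, set

$$
s_1+is_2=\frac{\phi_u+\phi_{\sigma u}}{\sqrt2},\qquad t_1-it_2=\frac{\phi_u-\phi_{\sigma u}}{\sqrt2}.
$$

The hopping term has nonnegative coefficients in these variables and in the real components of the fields on the plane. The weight of the pair of sites is $e^{-U(q+w)-U(q-w)}$, where

$$
q=\tfrac12(s_1^2+s_2^2+t_1^2+t_2^2),\qquad w=s_1t_1-s_2t_2 .
$$

By symmetry, a moment of this weight vanishes unless its four exponents have the same parity. If they are all even, it is positive. If they are all odd, it is nonnegative: the weight decreases with $|w|$ by convexity, and $|w|$ is smaller when $s_1t_1s_2t_2>0$.

Expanding the hopping term now gives, for $u,v$ on the same side,

$$
g(u,v)-g(u,\sigma v)=\langle t_{1,u}t_{1,v}+t_{2,u}t_{2,v}\rangle\ge0 .
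$$

For $x$ with nonnegative coordinates, reflect in the plane $\{y:y_1-y_i=x_1\}$. This replaces $(x_1,x_i)$ by $(x_1+x_i,0)$ and does not increase $G$. Repeating for each $i\ge2$ proves (7).

## Appendix B: The susceptibility bounds the response to any field

We prove (18) under the assumptions of Theorem 3. Spectral representations along axes and diagonals are used in a similar way for spin correlations in Ref. [16].

Let $\mathcal J(x)$ be the current from $x$ to $x+e_1$, summed over $K$, and put $Q(x)=E[\mathcal J(0)\mathcal J(x)]$. This function is even in each coordinate.

**Summability.** Write $I_b=M-\bar M$ and $I_{b'}=M'-\bar M'$. By (2), the covariances of $M$ with $M'$ and with $\bar M'$ are each at most $\bar g\,g_{bb'}$. Here $g_{bb'}$ is the largest two-point function between an endpoint of $b$ and an endpoint of $b'$. By Ginibre's inequality, their sum is nonnegative. Hence $|\langle I_bI_{b'}\rangle|\le4\bar g\,g_{bb'}$. The current correlations are therefore dominated, uniformly in the box, by a function with finite second moment.

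In a box, no net current crosses a cross-section. Hence $\sum_yQ_\Lambda(x,y)=0$, and

$$
\Pi_\Lambda(x_2dx_1)=-\tfrac12\sum_{x,y}(x_2-y_2)^2\,Q_\Lambda(x,y).
$$

Dominated convergence gives

$$
\sum_xQ(x)=0,\qquad -\tfrac12\sum_xx_2^2\,Q(x)=N\chi<\infty. \tag{B1}
$$

**The longitudinal direction.** Under $\Theta$, the field $I_b$ of a bond in direction $1$ goes to that of the mirror bond, also oriented along $e_1$. The sign is $+$ if the plane is normal to $e_1$, and $-$ if it contains $e_1$.

In the first case, site and bond reflections show that the transverse Fourier transform $Q(x_1;p_\perp)$ is nonnegative for $x_1\neq0$. For $x_1=0$ it is nonnegative because $Q$ is a covariance. Therefore

$$
\hat Q(p_1,p_\perp)\le\hat Q(0,p_\perp). \tag{B2}
$$

**A transverse direction.** Fix $i\ge2$. Let $c(t)$ be minus the Fourier transform of $Q$ over the other directions, at $x_i=t$. Site and bond reflections show that the matrices $c(t+t')$ and $c(t+t'-1)$, for $t,t'\ge1$, are positive semidefinite. Since $c(t)\to0$, the moment theorem gives

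$$
c(t)=\int_{[0,1)}\lambda^{t-1}\,d\nu(\lambda)\qquad(t\ge1),
$$

with $\nu\ge0$. With $s=1-\cos p$, we have for $|\lambda|<1$

$$
\sum_{t\ge1}\lambda^{t-1}(1-\cos pt)=\frac{(1+\lambda)\,s}{(1-\lambda)\,[(1-\lambda)^2+2\lambda s]}. \tag{B3}
$$

For $\lambda\ge0$ this increases with $s$. Thus $\hat Q$ is nondecreasing in each $|p_i|\in[0,\pi]$ with $i\ge2$.

**Comparison with zero momentum.** Put $t=x_2$ if $n=2$, and $t=x_2-x_3$ if $n=3$. Now let $c(t)$ be minus the sum of $Q$ over the layer with the given value of $t$. Reflection in the plane of sites $t=0$ shows that $c(t+t')$ is positive semidefinite for $t,t'\ge1$. Hence

$$
c(t)=\int_{(-1,1)}\lambda^{t-2}\,d\nu(\lambda)\qquad(t\ge2),
$$

again with $\nu\ge0$. From (B3),

$$
\sum_{t\ge2}\lambda^{t-2}\big[t^2s-(1-\cos pt)\big]=\frac{2(1+\lambda)s^2}{(1-\lambda)^3[(1-\lambda)^2+2\lambda s]}\ge0 .
$$

The bracket on the left vanishes at $t=1$. The sum and integral may be interchanged because $\sum_tt^2|c(t)|<\infty$. Using (B1) and lattice symmetry, we obtain

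$$
2\sum_{t\ge1}c(t)(1-\cos pt)\le2s\sum_{t\ge1}t^2c(t)=2s\,(n-1)N\chi .
$$

The left side is $\hat Q(0,p)$ for $n=2$ and $\hat Q(0,p,-p)$ for $n=3$. Take $p=\max_{i\ge2}|p_i|$, and use (B2) and the transverse monotonicity. This gives

$$
\hat Q(p_1,\dots,p_n)\le2N\chi\sum_{i\ge2}2(1-\cos p_i).
$$

Parseval's identity now yields (18). ∎
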